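\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}

\title{Multiple testing with side information without splitting the decoys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competition-based multiple testing uses decoys to estimate the number of false discoveries. When side information is available, the decoys can also train a model that reranks the hypotheses. The RESET framework of Freestone, Noble and Keich allows any such model, provided that its training decoys are then discarded. We remove this restriction. Our procedure, REFIT, trains an arbitrary learner on all the labels, counts all the decoys, and controls the false discovery rate (FDR) or the false discovery exceedance (FDX) in finite samples. We also (1) characterize all procedures that control the FDR under an assumption weaker than RESET's, (2) determine the optimal order of the cost of FDR control and of FDX control in terms of the learner's stability, and (3) give a model with $m$ hypotheses in which FDR control costs REFIT $O(1)$ discoveries, whereas every version of RESET loses at least order $m^{2/3}$ and Adaptive Knockoffs loses order $m$.
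\end{abstract}

\noindent\textbf{Keywords:} multiple hypothesis testing, competition, side information, FDR control, FDX control, algorithmic stability

\section{Introduction}

A large-scale experiment produces evidence about many null hypotheses $H_1,\dots,H_m$, from which a list $R$ of discoveries must be chosen. If $N$ indexes the true nulls, the false discovery proportion of the list is $\mathrm{FDP}=|R\cap N|/(|R|\vee1)$. FDR control asks that $\EE(\mathrm{FDP})\le\alpha$, and FDX control asks that $\PP(\mathrm{FDP}>\alpha)\le\gamma$.

In competition-based testing, each hypothesis is labelled a target or a decoy, and the decoys near the top of a ranking estimate the number of true null targets there. Side information gives the decoys a second role, as negative examples from which a better ranking can be learned. Existing finite-sample guarantees keep these roles apart. In particular, the main theorems of Freestone, Noble and Keich \cite{FNK} state that their procedure RESET controls the FDR or the FDX with any learner, and they rely on a random split of the decoys into those used for training and those used for estimation.

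In this paper we show that both guarantees are available without a split. We train on all the labels and then refit the learner on altered labels, which measures how much the ranking owes to the labels being tested. We call the resulting procedure \emph{REFIT} (RElabelling and FITting). It is valid for every learner. If changing one label changes the ranking by at most $\kappa$, in a sense defined below, then in regular problems FDR control costs $O(\kappa)$ discoveries. FDX control needs a margin of order $\sqrt{(1+\kappa)m}$, which REFIT attains up to a factor $\log m$ without knowing $\kappa$. We prove that both orders are optimal.

\section{Background}

Section~\ref{sec:comp} sets up the competition framework, Section~\ref{sec:side} reviews the procedures that use side information, and Section~\ref{sec:related} describes the related work on which we build.

\subsection{Competition-based multiple testing}\label{sec:comp}

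Each of $m\ge2$ hypotheses has a winning score $W_i$, side information $\x_i$, and a label $L_i$, equal to $1$ for a target and $-1$ for a decoy. The theorems of \cite{FNK} use the following assumption, in which we allow $N$ to be random.

\begin{Assumption}\label{ass:ind}
Given $N$, $W$, $\x$ and the false null labels, the true null labels are independent, and $c_i:=\PP(L_i=1)\le c_0$ for $i\in N$, where $c_0\in(0,1)$ is known.
\end{Assumption}

Independent null p-values with non-decreasing densities can be converted to labels satisfying this assumption \cite{CF,FNK}, so our guarantees also cover the p-value setting.

A \emph{learner} maps a vector $\ell\in\{-1,0,1\}^m$ to a ranking of the hypotheses, where $0$ denotes a hidden label. It may use $W$, $\x$ and a random seed shared by all fits, and we condition on these throughout. A classifier that cannot handle hidden labels may simply treat them as targets. Let $A_k(\ell)$ be the set of the top $k$ hypotheses, and let $D_k(\ell)$ be the number of decoys of $\ell$ in it. Define
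\[
w:=\frac{c_0}{1-c_0},\qquad \rho:=\frac{\alpha}{\alpha+w},\qquad Z_k(\ell):=\rho(k+1)-D_k(\ell),\qquad
\tau_b(\ell):=\max\{k\in[m]:Z_k(\ell)\ge b\},
\]
with $\max\emptyset=0$. We omit the argument when $\ell=L$, and we write $P_b$ for the set of targets in $A_{\tau_b}$. We call $b$ the \emph{margin}.

The inequality $Z_k\ge1$ is equivalent to $w(D_k+1)\le\alpha(k-D_k)$. Hence $P:=P_1$ is the output of Selective SeqStep+ (SSS+) \cite{BC} on the learned ranking, and we call it the \emph{plug-in list}. If the ranking ignores the labels, then $P$ controls the FDR. In that case the FDX can be controlled by the stepdown procedure FDP-SD \cite{Luo} or by prediction bands \cite{KR,Ebadi}.

\subsection{Extension to side information}\label{sec:side}

For a general learner the plug-in list is invalid, even if no hypothesis is scored using its own label. Suppose that all the hypotheses are true nulls with fair labels, and give $H_i$ the score $\prod_{j\ne i}L_j$, as in the folklore solution of hat-guessing puzzles. With probability $1/2$ every target then precedes every decoy, so the FDR is at least $1/2-o(1)$.

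Adaptive Knockoffs \cite{RC}, which is derived from AdaPT \cite{LF}, avoids this problem by removing hypotheses from a candidate set until the SSS+ inequality holds. Its learner sees only the labels of the removed hypotheses and the number of decoys that remain. CLAW \cite{ZS} uses a score function that is invariant to swapping targets with their decoys.

RESET places each decoy in a training set with probability $s\in[0,1)$ and tells the learner only which hypotheses are training decoys. The remaining hypotheses, called pseudo targets, are ranked and passed to SSS+ or FDP-SD with $w$ replaced by $w/(1-s)$. Theorems 1 and 2 of \cite{FNK} give FDR and FDX control under Assumption~\ref{ass:ind}. A small $s$ withholds information from the learner, while a large $s$ leaves few decoys for estimation.

\subsection{Related work in conformal inference and stability}\label{sec:related}

Our FDR procedure combines two known ideas. The first is the leave-one-out analysis of SSS+ by Barber, Cand\`es and Samworth \cite{BCS}. The second is conditional calibration followed by pruning \cite{FL}, here with a single uniform variable as in \cite{JC}. Refitting for each hypothesis has been used in a similar way to avoid data splitting in conformal testing \cite{BJ,Huo}. Those methods need null observations that are exchangeable with the null test points, which decoys generally are not. For mirror statistics, Perets and Mannor \cite{PM} study a kernel estimator fitted to unmasked data and, under stability hypotheses, bound the FDR by $\alpha$ plus an error term.

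Our FDX bound borrows the randomized telescoping sum of Rhee and Glynn \cite{RG}, and it is related to the dyadic analysis of stable algorithms in \cite{BKZ}. Our characterization of FDR control uses linear programming duality, which Zhu and Duchi \cite{ZD} have applied to leave-one-out constraints when testing a mean.

\section{Methods}

For a target $i$ of $\ell$, let $\ell^i$ denote $\ell$ with $i$ relabelled as a decoy.

\subsection{REFIT}

For FDR control, REFIT takes a prespecified slack $b\ge0$, by default $b=0$, and proceeds as follows.
\begin{enumerate}
\item Fit the learner to $L$ and compute the plug-in list $P$.
\item For each $i\in P$, refit the learner to $L^i$ and put $k_i:=\tau_b(L^i)$. \emph{Retain} $i$ if $i\in A_{k_i}(L^i)$, and in that case put $d_i:=D_{k_i}(L^i)\ge1$.
\item Draw $U$ uniformly from $(0,1]$. Report the largest set $R$ of retained hypotheses such that
\begin{equation}\label{eq:prune}
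Uwd_i\le\alpha|R|\quad\text{for all }i\in R.
\end{equation}
\end{enumerate}
A largest set exists because \eqref{eq:prune} is preserved by unions. Taking $U=1$ gives a deterministic version.

For FDX control, REFIT proceeds as follows.
\begin{enumerate}
\item Let $G_0=[m]$, and form $G_{j+1}$ by keeping each element of $G_j$ independently with probability $1/2$.
\item Fit the learner to $L$. For each nonempty $G_j$ with $j\ge1$, refit it with the labels in $G_j$ hidden, and let $A_k^j$ be the resulting top $k$ set. With $A_k^0:=\emptyset$, put
\[
Q_k:=\sum_{j\ge0}4^j\,\big|(A_k\triangle A_k^j)\cap G_j\big|,\qquad
\bar V_k:=wD_k+3(1+w)\sqrt{Q_k\log(m^3/\gamma)}.
\]
\item Report the targets in $A_k$ for the largest $k$ with $\bar V_k\le\alpha(k-D_k)$, and nothing if there is no such $k$.
\end{enumerate}

\subsection{Relationship to RESET}

Like RESET, REFIT treats the learner as a black box. It differs in that (i) the ranking is learned from every label, (ii) every decoy is counted, and (iii) its FDR guarantee allows dependent labels. The FDR version also keeps the usual constant $w$. Thus, for $c_0=1/2$, it can report as few as $\lceil1/\alpha\rceil$ discoveries, whereas default RESET needs at least $2/\alpha$. In exchange, REFIT uses $|P|$ refits for FDR control and about $\log_2m$ for FDX control, all of which can run in parallel.

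\subsection{REFIT controls the FDR or FDX}

For the FDR we need only the following consequence of Assumption~\ref{ass:ind}. For fixed $N$ it is the sign-odds condition of \cite{BCS,Zhang}.

\begin{Assumption}\label{ass:odds}
For each $i$, $\;\PP(L_i=1,\,i\in N\mid W,\x,L_{-i})\le w\,\PP(L_i=-1\mid W,\x,L_{-i})$.
\end{Assumption}

Consider any procedure that reports only targets. Let $\phi_i(\ell)$ be the mean of $\ind\{i\in R\}/(|R|\vee1)$ over its internal randomization when the labels are $\ell\in\{\pm1\}^m$. A \emph{budget} assigns a number $\beta_j(\ell)\ge0$ to each decoy $j$ of each $\ell$.

\begin{lemma}\label{lem:budget}
Under Assumption~\ref{ass:odds}, the procedure has FDR at most $\alpha$ if some budget satisfies
\begin{equation}\label{eq:budget}
\sum_{i:\ell_i=1}\big(\phi_i(\ell)-\beta_i(\ell^i)\big)_+ + w\sum_{j:\ell_j=-1}\beta_j(\ell)\le\alpha
\qquad\text{for all }\ell\in\{\pm1\}^m.
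\end{equation}
\end{lemma}

\begin{proof}
Let $p(\ell)=\PP(L=\ell)$ and, for $\ell_i=1$, let $\nu_i(\ell)=\PP(L=\ell,\,i\in N)$. Then
\begin{equation}\label{eq:primal}
0\le\nu_i(\ell)\le p(\ell),\qquad \nu_i(\ell)\le w\,p(\ell^i),
\end{equation}
where the last inequality restates Assumption~\ref{ass:odds}. Therefore
\[
\mathrm{FDR}=\sum_\ell\sum_{i:\ell_i=1}\phi_i(\ell)\nu_i(\ell)
\le\sum_\ell\sum_{i:\ell_i=1}\Big[p(\ell)\big(\phi_i(\ell)-\beta_i(\ell^i)\big)_+ + w\,p(\ell^i)\beta_i(\ell^i)\Big].
\]
After reindexing the second term by $\ell^i$, this is the $p$-average of the left side of \eqref{eq:budget}.
\end{proof}

\begin{theorem}\label{thm:fdr}
Under Assumption~\ref{ass:odds}, the FDR version of REFIT, randomized or deterministic, has $\mathrm{FDR}\le\alpha$ for every learner.
\end{theorem}

\begin{theorem}\label{thm:fdx}
Under Assumption~\ref{ass:ind}, for every learner, with probability at least $1-\gamma$ each $A_k$ contains at most $\bar V_k$ true null targets. Hence the FDX version of REFIT has $\PP(\mathrm{FDP}>\alpha)\le\gamma$.
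\end{theorem}

The next result shows that Lemma~\ref{lem:budget} covers every valid procedure.

\begin{theorem}\label{thm:char}
Fix $W$ and $\x$. A procedure that reports only targets has $\mathrm{FDR}\le\alpha$ for every law of $(L,N)$ satisfying Assumption~\ref{ass:odds} if and only if some budget satisfies \eqref{eq:budget}. RESET with SSS+ has such a budget, so Theorem 1 of \cite{FNK} holds under Assumption~\ref{ass:odds}.
\end{theorem}

The proofs are in the Appendix. For Theorem~\ref{thm:fdr}, each label vector shares its budget equally among its top ranked decoys. For Theorem~\ref{thm:fdx}, the nested sets $G_j$ split the excess of null targets over null decoys into two martingales. One is driven by the sampling of the $G_j$ and the other by the labels, and $Q_k$ bounds the variance of both up to a constant.

\section{The cost of using all the labels}

\begin{Definition}
For an integer $\kappa\ge0$, two rankings are \emph{$\kappa$-close at $i$} if the two ranks of $H_i$ differ by at most $\kappa$ and their top $k$ sets satisfy $|A_k\setminus A_k'|\le\kappa$ for every $k$. A learner is \emph{$\kappa$-stable} if, for each $i$, inputs that differ only in coordinate $i$ give rankings that are $\kappa$-close at $i$.
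\end{Definition}

For example, a learner is $\kappa$-stable if it scores each hypothesis from the labels of its neighbours, excluding itself, and no hypothesis is a neighbour of more than $\kappa$ others.

\subsection{Upper bounds}

\begin{theorem}\label{thm:cost}
\begin{enumerate}[label=(\alph*)]
\item Suppose that the rankings at $L$ and $L^i$ are $\kappa$-close at $i$ for all $i\in P$. Put $k_-=\tau_{b+1+\kappa}$ and $k_+=\tau_{b+1-\kappa}$. Given $L$, the FDR version reports every target of rank at most $k_--\kappa$ with probability at least $(k_-+1)/(k_++1)$. It does so for every $U$ if $b\ge\rho(1-\rho)(k_+-k_-)$. For $b=0$,
\begin{equation}\label{eq:loss}
\EE\big(|P\setminus R|\;\big|\;L\big)\le\kappa+2(\tau_{1-\kappa}-\tau_{1+\kappa}).
\end{equation}
\item For each $\varepsilon\in(0,1)$ there is $C=C(\alpha,\gamma,c_0,\varepsilon)$ with the following property. For every $\kappa$-stable learner and every $L$, the list of the FDX version contains $P_b$ with probability at least $1-\varepsilon$, where $b=C\sqrt{(1+\kappa)m}\,\log m$.
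\item There is $C=C(\alpha,c_0)$ such that, under Assumption~\ref{ass:ind} and for every $\kappa$-stable learner, the list $P_b$ with $b=C\sqrt{(1+\kappa)m\log(2/\gamma)}$ has $\PP(\mathrm{FDP}>\alpha)\le\gamma$.
\end{enumerate}
\end{theorem}

By \eqref{eq:loss}, REFIT equals SSS+ when the learner ignores the labels. More generally, $\tau_{1-\kappa}-\tau_{1+\kappa}$ is the distance that the SSS+ cutoff moves when $2\kappa$ decoys are added to its count. Its mean is $O(\kappa)$ when $Z_k$ crosses zero like a random walk with negative drift (Lemma~\ref{lem:walk}). This is what we mean by a regular problem.

In parts (a) and (b), the procedure is not told $\kappa$. Part (c) uses it, and $\kappa$ is often evident from the form of the learner. It can always be found by exhaustive search, since its least value does not depend on the observed labels.

\subsection{Lower bounds}

The next theorem shows that the orders in Theorem~\ref{thm:cost}(a) and (c) are optimal. One might also hope that, for stable learners, a valid cutoff could \emph{always} be found within a fixed margin of the plug-in cutoff. Its last part shows that this is false.

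\begin{theorem}\label{thm:lower}
Let $c_0=1/2$, $\alpha\le1/2$ and $\gamma<1/2$. There are $C=C(\alpha)$ and $c=c(\alpha,\gamma)>0$ for which the following hold, with all models satisfying Assumption~\ref{ass:ind}.
\begin{enumerate}[label=(\alph*)]
\item For every $\kappa$ and all large $m$, there are a $\kappa$-stable learner and a model with $\EE(\tau_{1-\kappa}-\tau_{1+\kappa})\le C(1+\kappa)$ in which every procedure with $\mathrm{FDR}\le\alpha$ has $\EE|P\setminus R|\ge\kappa/16-C$.
\item For every $\kappa$ and all large $m$, there are a $\kappa$-stable learner and a model in which every list containing $P_b$, with $b=c\sqrt{(1+\kappa)m}$, has $\PP(\mathrm{FDP}>\alpha)>\gamma$.
\item For every $b\ge0$, there are a $3$-stable learner and a model in which every rule that reports the targets in $A_k$, for a data-dependent $k\in[\tau_b,\tau_{-b}]$, has $\mathrm{FDR}>\alpha$.
\end{enumerate}
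\end{theorem}

\subsection{Comparison with RESET and Adaptive Knockoffs}

Labels matter most when a hypothesis is informed by a few others, as a peptide is by other peptides from the same protein. Consider $m=3n$ hypotheses with constant $W$. The first $n$ are false null targets, and the others form $n$ independent pairs. With probability $1/2$ both members of a pair are false null targets, and otherwise both are true nulls with independent fair labels. The side information identifies the first $n$ hypotheses and the pairing. We take $c_0=1/2$, $\alpha=0.1$ and a fixed $\gamma<1/2$.

The \emph{partner learner} ranks the first $n$ hypotheses, then those whose partner is a target, and then the rest, each group in pair order. It is $1$-stable.

\begin{theorem}\label{thm:example}
In this model, the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item With the partner learner, $|P|=2n+O_P(\sqrt n)$. The default FDR version of REFIT has $\EE|P\setminus R|=O(1)$. The FDX version reports at least $2n-O_P(\sqrt n\log n)$ discoveries, and the list of Theorem~\ref{thm:cost}(c) has $2n-O_P(\sqrt n)$.
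\item There is an absolute $c>0$ such that, for all large $n$, every learner and every $s$, RESET with either SSS+ or FDP-SD reports at most $2n-n^{2/3}/8$ discoveries with probability at least $c$.
\item Adaptive Knockoffs, with any filter, reports at most $23n/12+o_P(n)$ discoveries.
\end{enumerate}
\end{theorem}

Part (c) includes SSS+ applied to any ranking that ignores the labels.

\section{Discussion}

Finite-sample FDR and FDX control with an arbitrary learner do not require splitting the decoys. Without a split, the cost depends on how strongly the learner reacts to its labels, and it can be polynomially smaller than the cost of the best split.

REFIT does not dominate RESET for every learner. A learner that memorizes its labels will retain few discoveries, so scoring each hypothesis out of fold remains advisable for power. The constants in our FDX bounds are conservative, and FDP-SD will often do better on short lists. A user can run both methods at level $\gamma/2$ and report the longer list, which is valid by a union bound. We have not compared the methods empirically.

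One question remains open. Theorems~\ref{thm:cost}(c) and \ref{thm:lower}(b) determine the optimal FDX margin, but the version that treats the learner as a black box exceeds it by a factor $\log m$. We do not know whether polynomially many refits suffice to remove this factor.

\appendix
\section{Proofs}

\subsection{REFIT controls the FDR or FDX}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
For $k=\tau_b(\ell)$, let $\beta_j(\ell)=\alpha/(wD_k(\ell))$ for each decoy $j\in A_k(\ell)$, and let $\beta_j(\ell)=0$ otherwise. The second term of \eqref{eq:budget} is at most $\alpha$. It therefore suffices to show that $\phi_i(L)\le\beta_i(L^i)=\alpha/(wd_i)$ for each retained $i$.

For $U=1$ this follows from \eqref{eq:prune}. For uniform $U$, let $R(u)$ be the list when $U=u$. It shrinks as $u$ grows, and it contains $i$ exactly on an interval $(0,u_i]$. Applying \eqref{eq:prune} at $u_i$ gives
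\[
\phi_i(L)=\int_0^{u_i}\frac{du}{|R(u)|}\le\frac{u_i}{|R(u_i)|}\le\frac{\alpha}{wd_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdx}]
Condition on $N$ and the false null labels. Put $\eta_i=\ind\{L_i=1\}-c_i$ for $i\in N$, and $\eta_i=0$ otherwise. If $V_k$ is the number of true null targets in $A_k$, then
\begin{equation}\label{eq:VX}
V_k-wD_k\le(1+w)\sum_{i\in A_k\cap N}(\ind\{L_i=1\}-c_0)\le(1+w)X_k,
\qquad X_k:=\sum_{i\in A_k}\eta_i.
\end{equation}
Fix $k$ and drop it from the notation. Let $g^j=\ind_A-\ind_{A^j}$ and $e_j=|(A\triangle A^j)\cap G_j|$, so that $Q=\sum_j4^je_j$.

The sum $2^j\sum_{i\in G_j}g^j_i\eta_i$ equals $X$ for $j=0$ and vanishes once $G_j$ is empty. Telescoping gives $X=M_1+M_2$, where
\begin{align*}
M_1&=\sum_{j\ge0}2^j\sum_{i\in G_j}g^j_i\eta_i\big(1-2\cdot\ind\{i\in G_{j+1}\}\big),\\
M_2&=\sum_ia_i\eta_i,\qquad a_i=\sum_{j\ge1:\,i\in G_j}2^j\big(\ind\{i\in A^j\}-\ind\{i\in A^{j-1}\}\big).
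\end{align*}

Given $L$ and $G_0,\dots,G_j$, the $j$th term of $M_1$ is a sum of independent fair signs whose squared coefficients total at most $4^je_j$. Hoeffding's lemma, iterated over $j$, and Fatou's lemma give
\begin{equation}\label{eq:M1}
\EE\exp(\lambda M_1-\lambda^2Q/2)\le1.
\end{equation}

Next condition on all the $G_j$, and reveal the labels in the order $G_0\setminus G_1$, $G_1\setminus G_2$, and so on. For $i\in G_j\setminus G_{j+1}$, the coefficient $a_i$ depends only on labels outside $G_j$, which have already been revealed. Each $\eta_i$ is centred and lies in an interval of length one, so
\[
\EE\exp\Big(\lambda M_2-\lambda^2\sum_ia_i^2/8\Big)\le1.
\]
The nonzero terms of $a_i$ alternate in sign and increase in size. Hence $|a_i|$ is at most the size of the last one, and
\[
\sum_ia_i^2\le\sum_{j\ge1}4^j\big|(A^j\triangle A^{j-1})\cap G_j\big|\le\sum_{j\ge1}4^j(e_j+e_{j-1})\le5Q.
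\]
Thus $\EE\exp(\lambda M_2-5\lambda^2Q/8)\le1$.

Apply this bound and \eqref{eq:M1} at $2\lambda$. By Cauchy--Schwarz, $\EE\exp(\lambda X-9\lambda^2Q/4)\le1$. Taking $\lambda=\frac23\sqrt{u/q}$ gives
\[
\PP\big(X>3\sqrt{qu},\;Q=q\big)\le e^{-u}.
\]
Set $u=\log(m^3/\gamma)$ and sum over $k\in[m]$ and $q\in[m^2]$. Each $Q_k$ is a positive integer, and if $Q_k>m^2$ then $X_k\le m\le3\sqrt{Q_ku}$. So with probability at least $1-\gamma$, $X_k\le3\sqrt{Q_ku}$ for all $k$. By \eqref{eq:VX}, $V_k\le\bar V_k$ for all $k$ on this event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Sufficiency is Lemma~\ref{lem:budget}. For necessity, any probability vector $p$ and array $\nu$ satisfying \eqref{eq:primal} arise from a law satisfying Assumption~\ref{ass:odds}: draw $L$ from $p$, and put each target $i$ in $N$ with probability $\nu_i(L)/p(L)$. The worst-case FDR is therefore the maximum of $\sum\phi_i(\ell)\nu_i(\ell)$ subject to \eqref{eq:primal}, $p\ge0$ and $\sum p(\ell)=1$.

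This linear program is feasible and bounded. Its dual minimizes $z$ over $a,\beta\ge0$ subject to
\[
a_i(\ell)+\beta_i(\ell^i)\ge\phi_i(\ell),\qquad
\sum_{i:\ell_i=1}a_i(\ell)+w\sum_{j:\ell_j=-1}\beta_j(\ell)\le z.
\]
If the worst-case FDR is at most $\alpha$, strong duality gives a solution with $z\le\alpha$, and its $\beta$ satisfies \eqref{eq:budget}.

For RESET, put $\theta=1-s$ and $\rho'=\alpha\theta/(\alpha\theta+w)$. The training set $I$ determines the ranking of the pseudo targets. Let $E_k(\ell,I)$ count the decoys among the top $k$ of them. RESET cuts at the largest $k$ with $E_k+1\le\rho'(k+1)$. Let $k^\circ(\ell,I)$ be the largest $k$ with $E_k\le\rho'(k+1)$. Put $\beta_j(\ell,I)=\alpha/(wE_{k^\circ})$ for the decoys among the top $k^\circ$ pseudo targets, and $0$ for the other decoys. Let $\beta_j(\ell)$ be its average over $I$, so that $w\sum_j\beta_j(\ell)\le\alpha$.

Suppose that RESET reports $i$ at $(\ell,I)$, with cutoff $k$. Then $E_{k'}(\ell^i,I)=E_{k'}(\ell,I)+1$ for all $k'\ge k$, so $k^\circ(\ell^i,I)=k$ and
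\[
\frac1{|R|}\le\frac{\alpha\theta}{w(E_k(\ell,I)+1)}=\theta\,\beta_i(\ell^i,I).
\]
Since $\PP(I\mid\ell^i)=\theta\,\PP(I\mid\ell)$ for such $I$, averaging gives $\phi_i(\ell)\le\beta_i(\ell^i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cost}}

\emph{Part (a).} If $k_-=0$ the claims are immediate, because $|P|\le\tau_1$. Otherwise let $T\subseteq P$ be the set of targets of rank at most $k_--\kappa$. For $i\in T$, closeness gives $Z_k(L^i)\ge Z_k-\kappa-1$ for all $k$, so $k_i\ge k_-$. The rank of $i$ at $L^i$ is at most $k_-$, so $i$ is retained.

Since $i$ is then a decoy in $A_{k_i}(L^i)$, we also have $b\le Z_{k_i}(L^i)\le Z_{k_i}+\kappa-1$. Hence $k_i\le k_+$, and
\[
d_i\le\rho(k_++1)-b,\qquad |T|\ge k_--\kappa-D_{k_-}\ge(1-\rho)(k_-+1)+b.
\]
Thus $T$ satisfies \eqref{eq:prune}, and so $T\subseteq R$, whenever
\[
Uw\big(\rho(k_++1)-b\big)\le\alpha\big((1-\rho)(k_-+1)+b\big).
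\]
Now $w\rho=\alpha(1-\rho)=(w+\alpha)\rho(1-\rho)$. The inequality therefore holds if $U\le(k_-+1)/(k_++1)$, and it holds for all $U\le1$ if $b\ge\rho(1-\rho)(k_+-k_-)$. For $b=0$,
\[
\EE(|P\setminus R|\mid L)\le(\tau_1-k_-+\kappa)+|T|\,\frac{k_+-k_-}{k_++1}\le\kappa+2(k_+-k_-).
\]

\emph{Part (b).} Fix $L$ and $k\ge1$, and let $A[G]$ be the top $k$ set when the labels in $G$ are hidden. The set $G_j\cup\{i\}$ is independent of the event $i\in G_j$. Hence, for $j\ge1$,
\[
\EE\big|(A_k\triangle A_k^j)\cap G_j\big|=2^{-j}\sum_i\PP\big(i\in A_k\triangle A[G_j\cup\{i\}]\big).
\]
The event on the right requires that $i\in A_k\triangle A[G_j]$, or that $i$ has rank in $(k-\kappa,k+\kappa]$ when $G_j$ is hidden. At most $2\kappa|G_j|+2\kappa$ indices satisfy one of these conditions. So the $j$th term of $Q_k$ has mean at most $2\kappa(m+2^j)$, and the term $j=0$ equals $k$.

Let $J=\lceil\log_2(2m/\varepsilon)\rceil$, so that $\PP(G_J\ne\emptyset)\le\varepsilon/2$. Markov's inequality, applied to the terms $j<J$, shows that $Q_k\le C_\varepsilon(1+\kappa)m\log m$ with probability at least $1-\varepsilon$. Finally, for any $y\ge0$,
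\begin{equation}\label{eq:margin}
Z_k\ge1+\frac{y}{w+\alpha}\quad\Longrightarrow\quad wD_k+y\le\alpha(k-D_k).
\end{equation}
If $\tau_b\ge1$, apply this with $k=\tau_b$ and $y=\bar V_k-wD_k$. If $\tau_b=0$, there is nothing to prove.

\emph{Part (c).} We use the method of Chatterjee \cite{Chat}, with $\eta_i$ as in \eqref{eq:VX}. For an interval $K$ of ranks, let $B$ be the set of hypotheses with rank in $K$, and let $X=\sum_{i\in B}\eta_i$. Changing one label changes $X$ by at most $\Delta:=4\kappa+1$.

Fix $i\in N$ and $\lambda\ge0$, and let the superscripts $\pm$ indicate that $L_i$ is set to $\pm1$. For $F=\ind\{i\in B\}e^{\lambda X}$, independence gives $\EE(\eta_iF)=c_i(1-c_i)\EE(F^+-F^-)$. Moreover,
\[
F^+-F^-\le e^{\lambda X^+}\big(\lambda\Delta\,\ind\{i\in B^+\}+\ind\{i\in\partial B^+\}\big),
\]
where $\partial B$ consists of the hypotheses in the first $\kappa$ or last $\kappa$ ranks of $K$. We have $c_i\EE h^+\le\EE h$ for any $h\ge0$. Summing over $i\in N$ therefore gives
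\[
\EE(Xe^{\lambda X})\le(\lambda\Delta|K|+2\kappa)\,\EE e^{\lambda X},
\qquad\text{so}\qquad
\log\EE e^{\lambda X}\le2\kappa\lambda+\lambda^2\Delta|K|/2.
\]
We also have $X\le|K|$ and $\min(|K|,2\kappa)\le\sqrt{\Delta|K|}$. Chernoff's bound now shows that $X\le\sqrt{\Delta|K|}\,(1+\sqrt{2u})$ with probability at least $1-e^{-u}$.

Apply this to each dyadic interval of length $2^j\le m$, with $u_j=\log(2m^24^{-j}/\gamma)$. There are at most $m2^{-j}$ such intervals, so the failure probabilities sum to at most $\gamma$. Each $[k]$ is a disjoint union of dyadic intervals of distinct lengths. Hence, with probability at least $1-\gamma$,
\[
\max_kX_k\le\sum_{j:\,2^j\le m}\sqrt{\Delta2^j}\,\big(1+\sqrt{2u_j}\big)\le C'\sqrt{(1+\kappa)m\log(2/\gamma)}
\]
for an absolute $C'$. Equations \eqref{eq:VX} and \eqref{eq:margin} complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{lemma}\label{lem:walk}
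Consider a random walk with bounded i.i.d.\ steps of negative mean. For any level $x$ and any $y\ge0$, the time from its first passage below $x$ to its last visit to $[x-y,\infty)$ has a positive part of mean $O(1+y)$. The constant depends only on the step law.
\end{lemma}

\begin{proof}
Let $\pi_t$ be the probability that the walk is in $[x-y,\infty)$ exactly $t$ steps after the first passage. By the strong Markov property and Hoeffding's inequality, $\pi_t\le e^{-ct}$ for $t\ge Cy$, where $c,C>0$ depend only on the step law. The mean is at most $Cy+\sum_{t\ge Cy}t\pi_t$.
\end{proof}

In parts (a) and (b), there are $S=\lfloor m/8\rfloor$ false null targets, which the learner always ranks first. The other hypotheses are true nulls with independent fair labels, indexed by $j=1,2,\dots$. We extend their sequence indefinitely. With probability $1-e^{-\Omega(m)}$, the stopping times below use only the actual hypotheses.

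\medskip
\emph{Part (a).} Let $h=\lfloor\kappa/2\rfloor$, and rank the nulls in increasing order of $j+(h+\frac12)\ind\{\ell_j=-1\}$. Changing a label moves only that hypothesis, past at most $2h$ others, so the learner is $\kappa$-stable. Every rank is within $h$ of its value in the index order, and hence so is $Z_k$. In the index order, $(Z_k)_{k\ge S}$ is a random walk with negative drift, so Lemma~\ref{lem:walk} gives the bound on $\EE(\tau_{1-\kappa}-\tau_{1+\kappa})$.

Let $v_j$ and $\delta_j$ count the targets and decoys among the first $j$ nulls, and let $\sigma$ be the first $j$ with $\delta_j-\alpha v_j>\alpha S-1$. At that time $\delta_\sigma-\alpha v_\sigma\le\alpha S$, so Wald's identity gives $\EE\sigma\le2S$. The nulls with score at most $\sigma+h$ comprise $V:=v_{\sigma+h}$ targets and $\delta_{\sigma-1}$ decoys. This prefix satisfies the SSS+ inequality, so $P$ contains at least $V$ true nulls. Write
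\[
Y:=V-\alpha(S+V)=(v_\sigma-\delta_\sigma)+(\delta_\sigma-\alpha v_\sigma-\alpha S)+(1-\alpha)(V-v_\sigma).
\]
By Wald's identities, the first term has mean $0$ and second moment $\EE\sigma$. The second term lies in $(-1,0]$. Hence $\EE Y\ge(1-\alpha)h/2-1$, and $\EE Y^2\le5S$ for large $m$.

A list $R$ contains at most $S$ false nulls and at least $V-|P\setminus R|$ true nulls. Since $v\mapsto v/(S+v)$ is increasing and $1/S$-Lipschitz,
\[
\mathrm{FDP}-\alpha\ge\frac{Y}{S+V}-\frac{|P\setminus R|}{S}
\ge\frac{(1-\alpha)Y}{S}-\frac{Y^2}{S^2}-\frac{|P\setminus R|}{S}.
\]
The second step uses $(1-\alpha)(S+V)=S+Y$. Taking expectations, $\mathrm{FDR}\le\alpha$ forces $\EE|P\setminus R|\ge h/8-6-o(1)$.

\medskip
\emph{Part (b).} Split the nulls into consecutive groups of size $g=\kappa+1$. \emph{Promote} a null if the other labels in its group have product $1$, and rank the promoted nulls before all other nulls, each class in index order. This learner is $\kappa$-stable.

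The promoted members of a group are exactly its targets if the product of all its labels is $1$, and exactly its decoys otherwise. Their number $Y$ has $\EE Y\ge g/2$. Promotion ignores a hypothesis' own label, so a group contributes on average $\EE Y/2$ promoted targets and as many promoted decoys. The difference of these two counts has mean $0$ and variance $\EE Y^2$.

Stop at the first group at which the number $V$ of promoted targets exceeds $v=\alpha S/(1-\alpha)$, and let $D$ be the number of promoted decoys at that time. By the law of large numbers and Anscombe's central limit theorem, $(V-D)/\sqrt v$ converges to a centred normal law with variance $2\EE Y^2/\EE Y\ge g$.

Since $\alpha(S+V)\ge v\ge V-g$, the prefix of length $k=S+V+D$ has $Z_k\ge(V-D-g)/(1+\alpha)$. So if $V-D\ge2b+g$, any list containing $P_b$ has more than $v$ true nulls, and its FDP exceeds $\alpha$. The limiting probability of this event is at least $1-\Phi(2c\sqrt{8/\alpha})$, where $\Phi$ is the standard normal distribution function. This exceeds $\gamma$ for small $c$.

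\medskip
\emph{Part (c).} Take two blocks of $n_1$ and $n_2$ true nulls with independent fair labels, where $n_1$ is fixed with $\rho n_1\ge3b+2$, and $n_2\to\infty$. Let $\delta_1$ and $\delta_2$ be their decoy counts and $V$ their total target count. Add $S$ false null targets, where $S$ is the least integer with $\rho(n_2+S)\ge n_2/2+n_2^{2/3}$. Then $V/(V+S)\to\alpha$ in probability. Put
\[
Y=\rho(n_1+n_2+S+1)-\delta_1-\delta_2,\qquad
h=\Big\lceil\frac{Y+b+1-\delta_1}{1-\rho}\Big\rceil\vee0.
\]
Finally add as many false null decoys as the largest possible value of $h$.

The learner ranks the first block, the second block, $h$ of the false null decoys, the $S$ false null targets, and then the rest. Since $\rho\le1/3$, changing one label changes $h$ by at most $3$, so the learner is $3$-stable.

With probability tending to one, $h>0$. On this event the value of $Z$ at the last false null target, which is $Y-(1-\rho)h$, lies in $(\delta_1-b-2,\,\delta_1-b-1]$. If $\delta_1\ge2b+2$ this value is at least $b$, and otherwise $Z_{n_1}\ge b$. In both cases the list is nonempty, and so its FDP is at least $V/(V+S)$.

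If $\delta_1=0$, that value is below $-b$. Now $Z$ rises through the false null targets and falls after them, so $\tau_{-b}$ precedes all of them and the FDP equals $1$. Hence $\liminf\mathrm{FDR}\ge2^{-n_1}+(1-2^{-n_1})\alpha>\alpha$, uniformly over the rules.\qed

\subsection{Proof of Theorem~\ref{thm:example}}

A pair consists of two targets with probability $5/8$, and has each of the other three label patterns with probability $1/8$.

\medskip
\emph{Part (a).} Here $\rho=1/11$ and $Z_n=(n+1)/11$. In the second group of the ranking, each pair changes $Z$ by $2/11$, $-10/11$ or $0$, with probabilities $5/8$, $1/4$ and $1/8$. The drift is $-5/44$, so $Z$ ends this group near $-n/44$. The third group also has negative drift. Thus $Z$ stays negative there, except with exponentially small probability.

Lemma~\ref{lem:walk} now gives $\EE(\tau_0-\tau_2)=O(1)$, and \eqref{eq:loss} gives $\EE|P\setminus R|=O(1)$. For $0\le b=o(n)$, Kolmogorov's inequality shows that $\tau_b$ is reached after $4n/5+O_P(\sqrt n+b)$ pairs. Each pair contributes $5/4$ targets on average, so $|P_b|=2n+O_P(\sqrt n+b)$. The remaining claims follow from Theorem~\ref{thm:cost}(b) and (c).

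\medskip
\emph{Part (b).} Let $\theta$, $\rho'$ and $E_k$ be as in the proof of Theorem~\ref{thm:char}. We first show that, for $n\ge3$, a nonempty list with cutoff $k$ requires
\begin{equation}\label{eq:need}
\theta\ge1/n\qquad\text{and}\qquad E_k\le\rho'k+2.
\end{equation}
For SSS+, both follow from $E_k+1\le\alpha\theta(k-E_k)$. For FDP-SD, including its randomized version \cite{Luo}, we have $E_k\le\delta+1$ for an integer $\delta\in[0,k]$ such that
\[
\PP\Big(\mathrm{Bin}\big(\lfloor\alpha(k-\delta)\rfloor+1+\delta,\tfrac{\theta}{1+\theta}\big)\le\delta\Big)\le\gamma<\tfrac12.
\]
The left side is at least $(1+\theta)^{-(\alpha m+1)}$, which gives $\theta\ge1/n$. A binomial variable is at most the ceiling of its mean with probability at least $1/2$. So $\delta$ is below the mean, which gives $\delta<\rho'k+1$. This proves \eqref{eq:need}, and from now on we assume $\theta\ge1/n$.

Condition on the training set, which fixes the ranking. The pairs remain independent. A pair of two pseudo targets has label patterns with weights $5,\theta,\theta,\theta^2$, and a pseudo target whose partner is a training decoy has decoy odds $\theta$. Hence every paired pseudo target is a decoy with probability at least
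\[
q:=\frac{\theta r}{1+\theta r},\qquad r:=\frac{1+\theta}{5+\theta}\in\Big[\frac15,\frac13\Big].
\]
Note that $3\theta/20\le q\le\min(\theta/3,1/4)$ and $q\ge3\rho'/2$. The two decoy indicators in a pair have nonnegative covariance. Therefore all the decoy indicators are associated \cite{EPW}, meaning that increasing events in them are positively correlated.

Put $k^*=qn/(q-\rho')$ and $k_0=\lceil k^*-\sqrt{n/\theta}/7\rceil$. From $q-\rho'=\theta(r-\alpha)(1-q)(1-\rho')$ we obtain
\begin{equation}\label{eq:kstar}
k^*-n=\frac{\alpha n}{(r-\alpha)(1-q)}\in\Big[\frac{3n}7,\frac{4n}3\Big],\qquad
(1-\rho')k^*=\frac{rn}{r-\alpha}\le2n-\frac47\theta n.
\end{equation}
Thus $9n/7\le k_0\le7n/3+1$. There are $5n/2+o_P(n)$ targets, so with probability tending to one there are at least $k_0$ pseudo targets. We restrict attention to such training sets.

Split the paired pseudo targets into two families, the first and the second members of pairs. Within a family the labels are independent. Let $y_1\ge y_2$ be the numbers of members of the two families among the top $k_0$, and put $\mu_a=qy_a$. Then $y_1+y_2\ge k_0-n$, so $y_1\ge n/7$ and $\mu_1\ge\theta n/47\ge1/47$. Also,
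\begin{equation}\label{eq:deficit}
\rho'k_0-\mu_1-\mu_2\le(q-\rho')(k^*-k_0)\le\sqrt{\theta n}/21\le\sqrt{\mu_1}.
\end{equation}

Each of the following increasing events has probability bounded below by an absolute constant.
\begin{enumerate}[label=(\roman*)]
\item Family 1 has at least $\mu_1+3\sqrt{\mu_1}+4$ decoys among the top $k_0$. This follows, for large $n$, from $\mu_1\ge1/47$ and Slud's inequality \cite{Slud}: for $q\le1/4$ and integer $t\in[yq,y]$,
\[
\PP(\mathrm{Bin}(y,q)\ge t)\ge1-\Phi\big((t-yq)/\sqrt{yq(1-q)}\big).
\]
\item Family 2 has at least $\mu_2-2\sqrt{\mu_1}$ decoys among the top $k_0$. Chebyshev's inequality for $\mathrm{Bin}(y_2,q)$ gives probability at least $3/4$.
\item For a given family and every $t$, its first $t$ members after rank $k_0$ include a number $e(t)>\rho't-1$ of decoys. Since $q(1-e^{-1/2})\ge\rho'/2$, the process $\exp\{(\rho't-e(t))/2\}$ is a supermartingale. Ville's inequality gives probability at least $1-e^{-1/2}$.
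\end{enumerate}
By association, (i), (ii) and both instances of (iii) hold together with probability bounded below by an absolute constant.

On this event, \eqref{eq:deficit} gives $E_{k_0}\ge\rho'k_0+4$, and then $E_k>\rho'k+2$ for all $k\ge k_0$. By \eqref{eq:need} and \eqref{eq:kstar}, the number of discoveries is at most
\[
k_0-E_{k_0}\le2n-\frac47\theta n-\frac{10}{77}\sqrt{n/\theta}\le2n-\frac{n^{2/3}}8.
\]
The last step follows by considering $\theta\ge n^{-1/3}$ and $\theta<n^{-1/3}$ separately.

\medskip
\emph{Part (c).} Let $T$ and $D$ count the paired targets and decoys in the candidate set, and put $Y=T-5D$. A nonempty final list has $D\le|R|/10$ and $|R|\le n+T=n+Y+5D$. Hence $|R|\le2n+2Y$.

The counts available to the filter are determined by the removed labels and the total number of decoys. For each $d\in\{0,\dots,m\}$, run the filter with $d$ in place of this total, continuing arbitrarily if $d$ becomes inconsistent. Such a run depends only on removed labels. So at any fixed step, given those labels, the pairs are independent and have their usual conditional laws. By Hoeffding's inequality and a union bound, with probability tending to one, $T$ and $Y$ are within $n^{2/3}$ of their conditional means at every step of every run. This includes the last step of the actual run.

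At most $n$ candidates have a partner that was removed and found to be a target. Each is a target with conditional probability $5/6$, and so contributes $0$ to the conditional mean of $Y$. Let $u$ be the number of other paired candidates. Each is a decoy with conditional probability at least $1/4$, and so contributes at most $-1/2$. Therefore
\[
|R|\le2n-u+2n^{2/3}\qquad\text{and}\qquad|R|\le n+\tfrac56n+u+n^{2/3}.
\]
Averaging these bounds gives $|R|\le23n/12+\frac32n^{2/3}$.\qed

\end{document}
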